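# Regular Lie groups and a question of Pestov

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Pestov proved that a Banach-Lie algebra with finite-dimensional center is enlargable once it maps continuously and injectively into the Lie algebra of a regular Lie group, and asked whether the condition on the center can be relaxed. We show that it suffices for the image of the center to have a dominating norm. The condition cannot be removed altogether: every infinite-dimensional Banach space is the center of a counterexample. Neither can regularity, because every Banach-Lie algebra is a complemented subalgebra of the Lie algebra of a Fréchet-Lie group. Our construction also yields a regular Fréchet-Lie group with small torsion subgroups.

## 1. Introduction

Lie's third theorem fails for Banach-Lie algebras. Van Est and Korthagen [vEK] found examples which are not *enlargable*, that is, belong to no Banach-Lie group. They also showed that enlargability is inherited along continuous monomorphisms of Banach-Lie algebras. Pestov [Pe] carried the latter fact over to locally convex ambient groups: if $\mathfrak g$ has finite-dimensional center and $h\colon\mathfrak g\to\operatorname{Lie}(H)$ is a continuous monomorphism with $H$ regular, then $\mathfrak g$ is enlargable. He asked whether the assumption on the center can be relaxed [Pe, Remark 4.5.1].

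Neeb [N, §IV.4] extended the theorem to locally exponential algebras $\mathfrak g$ and to groups $H$ with a smooth exponential map, assuming that the kernel of $\exp_H\circ h$ in the center is discrete. Eyni [E] integrated complemented Banach subalgebras when $H$ has an exponential map. These results do not say whether the discreteness is automatic, or whether any assumption on $H$ is needed.

We settle both points. First we show that Pestov's conclusion holds, for a center of any dimension, whenever the image of the center has a dominating norm in the sense of Vogt [V] (Theorem 3.2). This includes all normable images, and all $H$ whose Lie algebra has such a norm.

In general, however, the conclusion is false. Every infinite-dimensional Banach space is the center of a non-enlargable Banach-Lie algebra admitting a continuous monomorphism into the Lie algebra of a regular Fréchet-Lie group (Main Theorem 5.2). The model space of this group has a continuous norm, so the word "dominating" cannot be weakened to "continuous". The tool is a Banach-Lie group which contains the unitary group of a Hilbert space and yet is diffeomorphic to a Banach space. As a by-product we obtain one regular Fréchet-Lie group containing every compact metrizable group. This solves the problem of whether a Lie group can have small torsion subgroups ([N, p. 293], [G]).

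Finally, we show that an arbitrary Banach-Lie algebra is a complemented subalgebra of the Lie algebra of some Fréchet-Lie group (Theorem 6.3). Hence regularity cannot be omitted even for a one-dimensional center. Non-regular Lie groups with complete model spaces were recently constructed by Han and Saluta [HS]. Their model spaces are not metrizable, and our method is different.

## 2. Preliminaries

All spaces are real unless stated otherwise, and smoothness is understood as in [M]. A Lie group $H$ modelled on a sequentially complete locally convex space is *regular* if, for every smooth $v\colon[0,1]\to\operatorname{Lie}(H)$, the equation $\gamma'=\gamma\cdot v$, $\gamma(0)=e$, has a smooth solution and $\gamma(1)$ depends smoothly on $v$. Such a group has a smooth exponential map. Banach-Lie groups are regular.

**Theorem 2.1** ([M]). *If $G$ is a simply connected Lie group and $H$ is a regular one, then each continuous morphism $\operatorname{Lie}(G)\to\operatorname{Lie}(H)$ integrates to a Lie group morphism $G\to H$.* ∎

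Let $x*y$ denote the Campbell-Hausdorff product near zero in a Banach-Lie algebra $\mathfrak g$. A map $\theta$ from $\mathfrak g$ to a group is a *morphism of group germs* if $\theta(x*y)=\theta(x)\theta(y)$ for all small $x,y$.

**Theorem 2.2** ([Ś1]; see [Pe, Theorem 2.2]). *A Banach-Lie algebra is enlargable if it admits a morphism of group germs into some group which is injective near zero.* ∎

**Theorem 2.3** ([Ś2]; see [Pe, Corollary 3.5]). *Each Banach-Lie algebra is a quotient of an enlargable one.* ∎

For an associative algebra $A$, unital or not, we write $G(A)$ for the group of invertible elements of $\mathbb R1\oplus A$ lying in $1+A$. If $A$ is a Banach algebra, this is a Banach-Lie group whose Lie algebra is $A$ with the commutator bracket.

## 3. Dominating norms

A continuous norm $p$ on a locally convex space is *dominating* if for each continuous seminorm $q$ there is a continuous seminorm $r$ with $q^2\le pr$. The existence of such a norm is Vogt's property (DN) [V], and it passes to subspaces. Normed spaces have it. So do spaces of smooth sections over compact manifolds, by the inequalities $\|x\|_{C^k}^2\le c_k\|x\|_{C^0}\|x\|_{C^{2k}}$.

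**Lemma 3.1.** *Let $H$ be a Lie group with a smooth exponential map. For each continuous seminorm $p$ on $\operatorname{Lie}(H)$ there is a continuous seminorm $q$ such that $\exp_Hx=e$ implies $p(x)\le q(x)^2$.*

*Proof.* Take a chart $\varphi$ with values in $\operatorname{Lie}(H)$ such that $\varphi(e)=0$ and $d\varphi(e)=\mathrm{id}$. Put $f=\varphi\circ\exp_H$, so that $f(0)=0$ and $df(0)=\mathrm{id}$. By continuity of $d^2f$ and homogeneity, there is a continuous seminorm $q\ge p$ such that $f$ is defined on $\{q\le1\}$ and
$$p\big(d^2f(y)(v,v)\big)\le q(v)^2\qquad\text{whenever } q(y)\le1 .$$
Taylor's formula gives $p(f(x)-x)\le q(x)^2$ for $q(x)\le1$, and $f(x)=0$ if $\exp_Hx=e$. For $q(x)\geq1$ the claim follows from $p\le q$. ∎

The next proof follows the plan of [Pe, §4], with Lemma 3.1 taking the place of finite dimension.

**Theorem 3.2.** *Let $\mathfrak g$ be a Banach-Lie algebra with center $\mathfrak z$, and put $\mathfrak z_0=\mathfrak z\cap\overline{[\mathfrak g,\mathfrak g]}$. Let $h\colon\mathfrak g\to\operatorname{Lie}(H)$ be a continuous monomorphism, where $H$ is regular. If the subspace $h(\mathfrak z_0)$ of $\operatorname{Lie}(H)$ has a dominating norm, then $\mathfrak g$ is enlargable.*

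*Proof.* By Theorem 2.3 there is a continuous surjective morphism $\pi\colon\operatorname{Lie}(K)\to\mathfrak g$, with $K$ a simply connected Banach-Lie group. Integrate $h\pi$ to $\Phi\colon K\to H$. Then $\exp_H\circ h\pi=\Phi\circ\exp_K$. Since $\pi$ is open and preserves $*$ near zero, $\exp_H\circ h$ is a morphism of group germs. Hence so is
$$\theta(x)=\big(\exp_Hh(x),\ e^{\operatorname{ad}x},\ x+\overline{[\mathfrak g,\mathfrak g]}\big)\in H\times \operatorname{GL}(\mathfrak g)\times\mathfrak g/\overline{[\mathfrak g,\mathfrak g]}.$$

Let $p$ be a dominating norm on $h(\mathfrak z_0)$. Majorize it by a continuous seminorm on $\operatorname{Lie}(H)$, and let $q$ correspond to that seminorm by Lemma 3.1. Choose a continuous seminorm $r$ on $h(\mathfrak z_0)$ with $q^2\le pr$ there.

Suppose that $x$ is small and $\theta(x)=e$. The last two components of $\theta$ show that $x\in\mathfrak z_0$, and the first gives
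$$p(hx)\le q(hx)^2\le p(hx)\,r(hx).$$
Now $r\circ h$ is continuous on $\mathfrak z_0$, so $r(hx)<1$ for small $x$. Therefore $p(hx)=0$ and $x=0$. Applying this to $x*(-y)$ shows that $\theta$ is injective near zero, and Theorem 2.2 applies. ∎

**Corollary 3.3.** *Let $h$ be a continuous monomorphism of a Banach-Lie algebra $\mathfrak g$ into the Lie algebra of a regular Lie group $H$. Each of the following conditions implies that $\mathfrak g$ is enlargable and that $h$ integrates to a Lie group morphism:*

1. *$\mathfrak z_0$ is finite-dimensional;*
2. *the restriction of $h$ to $\mathfrak z_0$ is a topological embedding;*
3. *$\operatorname{Lie}(H)$ has a dominating norm.*

*In particular, a Banach-Lie algebra is enlargable if and only if it is topologically isomorphic to a subalgebra of the Lie algebra of a regular Lie group.* ∎

## 4. Banach-Lie groups with a global chart

Call a smooth map $f$ between Banach spaces *moderate* if for each $j\ge0$ there is an $m$ with $\|d^jf(x)\|\le\exp^{(m)}(\|x\|)$ for all $x$. Here $\exp^{(m)}$ is the $m$-fold iterated exponential. Continuous polynomials are moderate, and by the chain rule so are compositions of moderate maps.

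For a Banach algebra $B$, let $W(B)$ be the Banach algebra of paths $\gamma(t)=\gamma(0)+\int_0^t\gamma'$ with $\gamma'\in L^1([0,1],B)$, normed by $\|\gamma(0)\|+\|\gamma'\|_1$. Let $W_0(B)$ be the ideal of paths with $\gamma(0)=0$. We recall a classical fact.

**Lemma 4.1.** *The map $\delta(\gamma)=\gamma^{-1}\gamma'$ is a diffeomorphism of $G(W_0(B))$ onto $L^1([0,1],B)$. If $\operatorname{Ev}$ is its inverse, the maps $\xi\mapsto\operatorname{Ev}(\xi)^{\pm1}$ are moderate.*

*Proof.* The unique solution of $\gamma'=\gamma\xi$, $\gamma(0)=1$, is
$$\operatorname{Ev}(\xi)(t)=1+\sum_{n\ge1}\ \int_{0<t_1<\dots<t_n<t}\xi(t_1)\cdots\xi(t_n)\,dt_1\cdots dt_n .$$
Its pointwise inverse is given by the same series for $-\xi$, with the factors in reverse order. In both series the $n$-th term comes from a symmetric $n$-linear map into $W_0(B)$ of norm at most $1/n!$. Hence all derivatives are bounded by $e^{\|\xi\|}$. ∎

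The following proof uses the infinite repetition trick familiar from Kuiper's theorem [K] and from $K$-theory [W]. We need a form of it in which the contraction is given by an explicit smooth formula.

**Theorem 4.2.** *Every Banach algebra $A$ is a closed subalgebra of a Banach algebra $D$ for which there is a diffeomorphism $\varphi$ of $G(D)$ onto a Banach space $V$, with $\varphi(1)=0$. Moreover, $\varphi(g)$ is a continuous polynomial in $(g,g^{-1})$, and the maps $\xi\mapsto(\varphi^{-1}(\xi))^{\pm1}$ are moderate.*

*Proof.* Let $Y=\ell^2(\mathbb N,\mathbb R1\oplus A)$, and let $R$ be the algebra of bounded operators on $Y$. Left multiplication embeds $A$ in $R$. Fix an isometry $u$ of $\ell^2(\mathbb N,Y)$ onto $Y$, and define a contractive endomorphism of $R$ by
$$\tau(c)=u(c\oplus c\oplus\cdots)u^{-1}.$$
Put $s_1y=u(y,0,0,\dots)$ and $\bar s_1=\mathrm{pr}_1u^{-1}$. Let $s_2$ and $\bar s_2$ be the forward and backward shifts of $\ell^2(\mathbb N,Y)$, transported to $Y$ by $u$. Then
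$$\bar s_is_j=\delta_{ij},\qquad \tau(c)=s_1c\,\bar s_1+s_2\tau(c)\bar s_2. \tag{1}$$
Put also $s_0=\bar s_0=1$.

Let $B$ be the Banach algebra of matrices $a=(a_{jk})_{j,k\ge1}$ over $R$ with $\|a\|=\sum\|a_{jk}\|<\infty$. It contains $R$ as the upper left corner, and $\tau$ acts on it entrywise.

We first contract $G(B)$. Let $\theta_n(t)$ equal $0$ on $[0,2^{-n}]$, equal $\pi/2$ on $[2^{1-n},1]$, and be linear in between. For $i=0,1,2$, define matrices $T_t,\bar T_t$ whose only non-zero entries are
$$(T_t)_{nn}=(\bar T_t)_{nn}=\cos\theta_n(t),\qquad (T_t)_{n+1,n}=s_i\sin\theta_n(t),\qquad(\bar T_t)_{n,n+1}=\bar s_i\sin\theta_n(t).$$
Since $\sin\theta_n\cos\theta_{n+1}=0$, we have $\bar T_tT_t=1$. Thus $\alpha^i_t(a)=T_ta\bar T_t$ is an endomorphism of $B$.

If $a$ has one non-zero entry, then $\alpha_t^i(a)$ has at most four. Each is a fixed operator of norm at most $\|a\|$, multiplied by a product of two monotone functions of $t$ with values in $[0,1]$. So the path $t\mapsto\alpha^i_t(a)$ has norm at most $9\|a\|$ in $W(B)$. Summing over entries, we see that $\alpha^i\colon B\to W(B)$ is a bounded homomorphism.

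We have $\alpha_0^i=\mathrm{id}$, while $\alpha_1^i(a)$ is the matrix $(s_ia_{jk}\bar s_i)$ moved one step down the diagonal. By (1),
$$\alpha_1^0(\tau a)=\alpha_1^1(a)+\alpha_1^2(\tau a),\qquad \alpha_1^1(a)\,\alpha_1^2(\tau a)=0 .$$
Extend all these homomorphisms unitally. Then $\alpha_1^0(\tau x)=\alpha_1^1(x)\alpha_1^2(\tau x)$ for $x\in G(B)$. Consequently the path
$$\sigma(x)(t)=\alpha^1_{1-t}(x)\;\alpha^2_{1-t}(\tau x)\;\alpha^0_{1-t}(\tau x^{-1})$$
starts at $1$ and ends at $x$. Both $\sigma(x)$ and $\sigma(x)^{-1}$ lie in $G(W_0(B))$ and are continuous polynomials in $(x,x^{-1})$. Also $\sigma(1)=1$.

Now put $J=\{\gamma\in W_0(B):\gamma(1)=0\}$ and $D=B\times J$, so that $G(D)=G(B)\times G(J)$. Define
$$\varphi(x,\omega)=\delta\big(\sigma(x)\,\omega\big)\in V=L^1([0,1],B).$$
The inverse map is $\xi\mapsto(x,\sigma(x)^{-1}\operatorname{Ev}(\xi))$, where $x=\operatorname{Ev}(\xi)(1)$. The remaining assertions follow from these formulas and Lemma 4.1. ∎

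A global chart allows one to form Lie groups of sequences. Put $\rho_0(n)=n$ and $\rho_{k+1}(n)=1+\log\rho_k(n)$. Then $1\le\rho_{k+1}\le\rho_k$, and each $\rho_k(n)$ tends to infinity with $n$. For a Banach space $V$ let
$$S(V)=\Big\{x\in V^{\mathbb N}:\ |x|_k=\sup_n\|x_n\|/\rho_k(n)<\infty\ \text{ for all }k\Big\}.$$
This is a Fréchet space with a continuous norm.

**Lemma 4.3.** *A moderate map $f\colon V\to V'$, applied to each coordinate, defines a smooth map $S(f)\colon S(V)\to S(V')$.*

*Proof.* For any constant $C$ and all large $n$ we have $\exp(C\rho_{l+2})\le\exp(\rho_{l+1})=e\rho_l$. By iteration, for all $m,j,k$ there is an $l$ such that
$$\exp^{(m)}(C\rho_l)\,\rho_l^{\,j}=O(\rho_k)\qquad\text{for every } C.$$
Let $f_j(x;v^1,\dots,v^j)$ be the sequence with terms $d^jf(x_n)(v_n^1,\dots,v_n^j)$. It follows that for all $j,k$ there is an $l$ such that
$$|f_j(x;v^1,\dots,v^j)|_k\le C'|v^1|_l\cdots|v^j|_l\qquad\text{whenever }|x|_l\le C,$$
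with $C'$ depending on $C$. The estimate for $f_{j+1}$ shows that $f_j$ is continuous. By Taylor's formula, the estimate for $f_{j+2}$ shows that the directional derivative of $f_j$ in $x$ is $f_{j+1}$. ∎

**Theorem 4.4.** *In the notation of Theorem 4.2, the set*
$$H_A=\{g\in G(D)^{\mathbb N}:(\varphi(g_n))_n\in S(V)\}$$
*is a regular Fréchet-Lie group diffeomorphic to $S(V)$. Its Lie algebra is $S(D)$, with the coordinatewise commutator bracket.*

*Proof.* In the chart $\varphi$, multiplication and inversion in $G(D)$ are moderate. By Lemma 4.3, $H_A$ is a Lie group with global chart $S(V)$. The coordinate projections to $G(D)$ are Lie group morphisms, so $d\varphi(1)$ identifies its Lie algebra with $S(D)$.

By Lemma 4.1, applied to $D$, the map $\varepsilon\colon C([0,1],D)\to V$ given by $\varepsilon(v)=\varphi(\operatorname{Ev}(v)(1))$ is moderate. Passing to coordinates is a continuous linear map
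$$C^\infty([0,1],S(D))\to S\big(C([0,1],D)\big).$$
Composing it with $S(\varepsilon)$, we get a smooth map $\hat\varepsilon\colon C^\infty([0,1],S(D))\to H_A$.

Given $v$, put $v^t(s)=t\,v(ts)$. The path $\gamma(t)=\hat\varepsilon(v^t)$ is smooth, and its coordinates solve $\gamma_n'=\gamma_nv_n$, $\gamma_n(0)=1$. Hence $\gamma'=\gamma\cdot v$. Its endpoint $\hat\varepsilon(v)$ depends smoothly on $v$. ∎

**Corollary 4.5.** *Suppose that the points of a Banach-Lie algebra $\mathfrak g$ are separated by a sequence of continuous Lie morphisms $\pi_j$ into Banach algebras $A_j$. Then $\mathfrak g$ admits a continuous monomorphism into $\operatorname{Lie}(H_A)$ for a suitable $A$.*

*Proof.* Let $A$ be the $\ell^\infty$-sum of the $A_j$, so that each $\pi_j$ maps into $D$. Choose $n_1<n_2<\cdots$ with $\rho_j(n_j)\ge\|\pi_j\|$. Let $h(x)$ have $\pi_j(x)$ in place $n_j$ and zeros elsewhere. Since $\rho_k(n_j)\ge\|\pi_j\|$ for $j\ge k$, the map $h\colon\mathfrak g\to S(D)$ is continuous. It is injective and preserves brackets. ∎

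## 5. The condition on the center

Non-enlargable algebras assembled from ever shorter central circles are known; compare [DL], [GN] and [Pe, Remark 4.5.1]. What is new here is that such an algebra fits into a regular Lie group. Let $\mathcal H$ be the separable infinite-dimensional complex Hilbert space.

**Lemma 5.1.** *There is a separable closed Lie algebra $\mathfrak k$ of bounded skew-adjoint operators on $\mathcal H$, with center spanned by $c=2\pi i\cdot1$, such that $\exp_K\iota(c)=e$ for every Banach-Lie group $K$ and every continuous morphism $\iota\colon\mathfrak k\to\operatorname{Lie}(K)$.*

*Proof.* Split $\mathcal H$ into three infinite-dimensional orthogonal summands. Let $b_j$ act as $-1$ on the $j$-th summand and as $1$ on the other two. The $b_j$ commute, and $b_1+b_2+b_3=1$. Each $b_j$ is the image of $\operatorname{diag}(1,-1)$ under a unital $*$-representation of $M_2(\mathbb C)$ on $\mathcal H$.

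Let $\mathfrak k$ be the closed Lie algebra generated by the three resulting copies of $\mathfrak{su}(2)$ and the compact skew-adjoint operators. It contains $c$. Only scalars commute with all compact operators, so its center is $\mathbb Rc$. As $SU(2)$ is simply connected, $\exp_K\iota(2\pi ib_j)=e$ for each $j$. The product of these three elements is $\exp_K\iota(c)$. ∎

**Main Theorem 5.2.** *For a Banach space $Z$ the following are equivalent.*

1. *Every Banach-Lie algebra with center isomorphic to $Z$ which admits a continuous monomorphism into the Lie algebra of a regular Lie group is enlargable.*
2. *$Z$ is finite-dimensional.*

*If $Z$ is infinite-dimensional, (1) fails already for a regular Lie group diffeomorphic to a Fréchet space with a continuous norm. The Banach-Lie algebra can be chosen separable if $Z$ is.*

*Proof.* That (2) implies (1) is Pestov's theorem, which is contained in Corollary 3.3.

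Let $Z$ be infinite-dimensional. By Mazur's theorem [LT, 1.a.5], it contains a basic sequence $(z_n)$, which we scale so that $\|z_n\|\to0$. Let $Z_0$ be its closed span, and extend the coefficient functionals to functionals $\lambda_n\in Z^*$.

Write $\mathfrak k=\mathbb Rc\oplus Q$ with $Q$ a closed subspace. For $x,y\in Q$ write $[x,y]=\omega(x,y)c+\{x,y\}$, where $\{x,y\}\in Q$. On $\mathfrak g=Z\oplus\ell^1(\mathbb N,Q)$ define a bounded skew-symmetric bracket by
$$[(z,x),(z',y)]=\Big(\sum_n\omega(x_n,y_n)z_n,\ \big(\{x_n,y_n\}\big)_n\Big).$$
Consider the continuous linear surjections
$$\pi_0(z,x)=z+Z_0\in Z/Z_0,\qquad \pi_n(z,x)=\lambda_n(z)c+x_n\in\mathfrak k\quad(n\geq 1),$$
where $Z/Z_0$ is abelian. They preserve brackets and separate points. Hence $\mathfrak g$ satisfies the Jacobi identity. If $(z,x)$ is central, then each $\pi_n(z,x)$ is central in $\mathfrak k$, so $x=0$. Thus the center of $\mathfrak g$ is $Z$.

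Now $\mathfrak k$ lies in the Banach algebra $L(\mathcal H)$ of bounded operators, and $Z/Z_0$ is a Banach algebra with zero product. By Corollary 4.5, $\mathfrak g$ admits a continuous monomorphism into the Lie algebra of a regular group $H_A$.

Finally, define $\iota_n\colon\mathfrak k\to\mathfrak g$ by sending $tc+x$ to $tz_n$ plus the sequence with $x$ in place $n$ and zeros elsewhere. This is a continuous morphism with $\iota_n(c)=z_n$. If $\mathfrak g$ were the Lie algebra of a Banach-Lie group $K$, Lemma 5.1 would give $\exp_Kz_n=e$ for all $n$. This is impossible, because $0\ne z_n\to0$ and $\exp_K$ is injective near zero. ∎

**Corollary 5.3.** *For $A=L(\mathcal H)$, the regular Fréchet-Lie group $H_A$ contains every compact metrizable group as a topological subgroup. In particular, every neighbourhood of its identity contains a circle, and hence non-trivial finite subgroups.*

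*Proof.* The unitary group $U(\mathcal H)$, with the norm topology, is a subgroup of $G(A)\subseteq G(D)$. Its image under $\varphi$ is bounded, since $\varphi(g)$ is a polynomial in $(g,g^{-1})$. Because $\rho_k(n)\to\infty$, the space $S(V)$ induces the product topology on each uniformly bounded set of sequences. So $U(\mathcal H)^{\mathbb N}$ is a topological subgroup of $H_A$. By the Peter-Weyl theorem it contains every compact metrizable group. For the last assertion, take the factors of $\mathbb T^{\mathbb N}$. ∎

## 6. The condition of regularity

By a *step space* we mean an algebraic direct sum of countably many Banach spaces, normed by the sum of the norms. Its *steps* are the finite partial sums. A map between step spaces is *stepwise polynomial* if its restriction to each step is a continuous polynomial with values in a step. Such maps are closed under composition. A *step algebra* is an associative algebra which is a step space and whose multiplication is stepwise polynomial.

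**Lemma 6.1.** *Let a step space $F=\bigoplus_{n\ge1}F^n$ carry a group structure with neutral element $0$ and stepwise polynomial operations. Then these operations extend to a Lie group structure on a Fréchet space $\hat F$ which contains $F$ densely, and contains each step as a complemented Banach subspace.*

*Proof.* Let $F_n=F^1\oplus\dots\oplus F^n$, and let $P_n$ be the projection onto $F_n$, with $P_0=0$. Use the same notation for $F\times F$. Let $f$ stand for either group operation.

Choose $\nu(n)\ge n$ and $M_n\ge1$, serving both operations, such that $f$ maps the $n$-th step into $F_{\nu(n)}$ and its derivatives of orders $1,\dots,n$ are bounded by $M_n$ on the ball of radius $n$ in that step. Choose non-decreasing sequences $w_k$ with $w_0=1$ and
$$w_{k+1}(n)\ge2^nM_n\,w_k(\nu(n)).$$
Let $\hat F$ consist of those $x\in\prod F^n$ for which all the norms $|x|_k=\sum_nw_k(n)\|x_n\|$ are finite.

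Put $f_n(x)=f(P_nx)-f(P_{n-1}x)$. For $n>\max(j,|x|_0)$, the mean value inequality gives
$$\|d^jf_n(x)(v^1,\dots,v^j)\|\le M_n\Big(\|x_n\|\prod_i|v^i|_0+\sum_i\|v^i_n\|\prod_{i'\ne i}|v^{i'}|_0\Big).$$
Since $f_n$ takes values in $F_{\nu(n)}$, it follows that
$$|d^jf_n(x)(v^1,\dots,v^j)|_k\le2^{-n}\big(|x|_{k+1}+j\big)\prod_i|v^i|_{k+1}.$$
Thus $\sum f_n$ and all its derived series converge in $|\cdot|_k$, uniformly on $|\cdot|_{k+1}$-bounded sets. The sum is a smooth extension of $f$. The group axioms persist by density. ∎

The next fact is known in sharper forms; see [ESW].

**Lemma 6.2.** *Every Banach-Lie algebra $\mathfrak g$ is a Lie subalgebra, and one of the summands, of a unital step algebra $U$.*

*Proof.* Symmetrization identifies the enveloping algebra of $\mathfrak g$ with the direct sum of the spaces of symmetric tensors. Give these spaces the projective tensor norms.

A product $x_1\cdots x_d$ differs from its symmetrization by a fixed linear combination of products of $d-1$ factors, one of which is a bracket. By induction on $d$, the map $(x_1,\dots,x_d)\mapsto x_1\cdots x_d$ is a bounded multilinear map into the symmetric tensors of degree at most $d$. So multiplication extends to the direct sum $U$ of the completed symmetric powers. ∎

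The proof below combines Whitehead's lemma with another infinite repetition argument.

**Theorem 6.3.** *Every Banach-Lie algebra $\mathfrak g$ is topologically isomorphic to a closed complemented subalgebra of the Lie algebra of a Fréchet-Lie group.*

*Proof.* For a unital step algebra $A$, let $C(A)$ consist of the matrices $(a_{jk})_{j,k\ge1}$ which have finitely many non-zero diagonals and whose entries form a bounded subset of a step of $A$. This is a unital step algebra, with one $\ell^\infty$-summand for each diagonal and each summand of $A$. Identify $A$ with the upper left corner. After splitting off that entry, the summands of $A$ are among those of $C(A)$.

Put $A_1=U$ and $A_{n+1}=C(A_n)$, and let $1_n$ be the unit of $A_n$. The union $B=\bigcup A_n$ is a step algebra, and $1_nB1_n=A_n$. The group $X=G(B)$ is the ascending union of the groups $X_n=G(A_n)$. Put $E=B\times B$, and define $i\colon X\to E$ by $i(x)=(x-1,x^{-1}-1)$.

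*Step 1: maps from $E$ back to $X$.* Given $(u,v)\in E$, put $a=1_n+1_nu1_n$ and $b=1_n+1_nv1_n$. Form the invertible matrix over $A_n$
$$w=\begin{pmatrix}1_n&a\\0&1_n\end{pmatrix}\begin{pmatrix}1_n&0\\-b&1_n\end{pmatrix}\begin{pmatrix}1_n&a\\0&1_n\end{pmatrix}\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},$$
and set
$$r_n(u,v)=1-1_{n+1}+\operatorname{diag}(w,w,\dots)\operatorname{diag}(1_n,w,w,\dots)\in X_{n+1}.$$
Both $r_n$ and its pointwise inverse are stepwise polynomial. If $ab=ba=1_n$, then $w=\operatorname{diag}(a,b)$, and the product above is $\operatorname{diag}(a,1_n,1_n,\dots)$. Hence
$$r_n(i(x))=x\quad(x\in X_n),\qquad dr_n(0)(u,-u)=u\quad(u\in A_n). \tag{2}$$
The second identity is the same computation, made modulo $t^2$ for the argument $(tu,-tu)$. In particular $r_n(0)=1$.

*Step 2: a global chart.* Let $F$ be the step space of finitely supported sequences $\xi=(\xi_n)_{n\ge1}$ in $E$. Define $\Psi\colon F\to X\times F$ by $\Psi(\xi)=(x_0,\eta)$, where
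$$x_{n-1}=r_n(\xi_n)\,r_{n+1}(\xi_{n+1})\cdots,\qquad \eta_n=\xi_n-i(x_{n-1}).$$
The products are finite. We claim that $\Psi$ is bijective.

Given $(x_0,\eta)$, any preimage must satisfy the recursion
$$\xi_n=\eta_n+i(x_{n-1}),\qquad x_n=r_n(\xi_n)^{-1}x_{n-1}. \tag{3}$$
Choose $N$ such that $x_0\in X_N$ and $\eta_n=0$ for $n\ge N$. Then (3) gives $x_0,\dots,x_{N-1}\in X_N$ and $\xi_N=i(x_{N-1})$. By (2), $x_N=1$. From then on $\xi_n=0$ and $x_n=1$. So (3) does produce a preimage in $F$, and the claim follows.

Use $\Psi$ to transport to $F$ the direct product structure of the groups $X$ and $(F,+)$. When the arguments of a group operation range over a step, the number $N$ above can be kept fixed. Therefore the operations are stepwise polynomial. The neutral element is $0$, and Lemma 6.1 gives a Fréchet-Lie group $\hat F$.

*Step 3: the Lie algebra.* The derivative $L=d\Psi(0)\colon F\to B\times F$ is given by the formulas of Step 2, with the groups $X$, $X_n$ replaced by the additive groups $B$, $A_n$, and the maps $i$, $r_n$ replaced by $u\mapsto(u,-u)$ and $dr_n(0)$. By the second identity in (2), the same argument shows that $L$ is bijective. Both $L$ and $L^{-1}$ map each step continuously into a step.

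Let $m$ be the multiplication of $\hat F$. The bracket of $\operatorname{Lie}(\hat F)$ is $[v,v']=\beta(v,v')-\beta(v',v)$, where $\beta(v,v')=\partial_s\partial_t\,m(sv,tv')|_{s=t=0}$. Let $v,v'\in F$, and let $y,y'\in B$ be the first components of $Lv,Lv'$. Differentiating the identity $\Psi(m(sv,tv'))=\Psi(sv)\Psi(tv')$ in $s$ and $t$ gives
$$d^2\Psi(0)(v,v')+L\beta(v,v')=(yy',0).$$
Hence $L[v,v']=(yy'-y'y,0)$.

It follows that $h(y)=L^{-1}(y,0)$ is a continuous Lie morphism from $\mathfrak g\subseteq B$ into $\operatorname{Lie}(\hat F)$, with values in one step of $F$. It has a continuous linear left inverse: project onto that step, apply $L$, and project onto the summand $\mathfrak g$ of $B$. So $h$ is a topological embedding with closed complemented image. ∎

**Corollary 6.4.** *Some non-enlargable Banach-Lie algebra with one-dimensional center is a closed complemented subalgebra of the Lie algebra of a Fréchet-Lie group. This group is not regular.*

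*Proof.* Following [DL], take $\mathfrak g=(\mathfrak k\times\mathfrak k)/\mathbb R(c,-\sqrt2\,c)$. Its center is the image of $\mathbb Rc\times\mathbb Rc$, which is a line. By Lemma 5.1, the exponential map of a Banach-Lie group with Lie algebra $\mathfrak g$ would be trivial on the image of $\mathbb Zc\times\mathbb Zc$. That image is dense in the line, so $\mathfrak g$ is not enlargable. Now apply Theorem 6.3 and Corollary 3.3. ∎

**Concluding Remarks 6.5.**

**1.** A Lie group modelled on a space with a dominating norm $p$ has no small subgroups. Indeed, let $f$ be the squaring map in a chart centered at the identity. As in Lemma 3.1, one has $p(f(x)-2x)\le q(x)^2\le p(x)r(x)$ near zero. Hence $p(f(x))\ge\frac32p(x)$ on a $p$-bounded neighbourhood of zero, and this neighbourhood contains no non-trivial subgroup. Corollary 5.3 shows that a continuous norm is not enough here either. Compare problems (FP8) and (FP9) in [N].

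**2.** We have not obtained an intrinsic description of the Banach-Lie algebras which admit a continuous monomorphism into the Lie algebra of a regular Lie group. By the results above, this class is strictly larger than the class of enlargable algebras and strictly smaller than the class of all Banach-Lie algebras.
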